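# Convergent boundary expansions and exact regularity for fractional heat and Schrödinger equations

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* Primary 35S15, 35B65; Secondary 35A20, 35C10, 35R11.

*Key words and phrases.* Fractional Laplacian; analytic pseudodifferential operator; fractional heat equation; fractional Schrödinger equation; boundary expansion; small divisors.

**Abstract.** Let $P$ be $(-\Delta)^a$, or an analytic, strongly elliptic pseudodifferential operator of order $2a$ with even symbol, and let $d$ be the distance to the boundary of a domain. Grubb proved that solutions of the Dirichlet problems for $P+\partial_t$ and $P+V$ can exceed a certain Hölder regularity only if some of their weighted traces vanish. We determine the whole boundary singularity when the data are analytic: $u/d^a$ is a convergent series of explicit functions of $d$ with analytic coefficients. This holds for all noninteger $a>0$ in the Schrödinger case. In the heat case it holds for $a\ge\frac12$ and fails for $a<\frac12$. Logarithms occur only for rational $a$ with even denominator. For irrational $a$ we find the exact Diophantine condition under which $u/d^a$ is a convergent power series in $x$ and $d^{2a}$. The expansion shows that Grubb's trace conditions are also sufficient, and that for nontrivial solutions they fail at a finite order, which gives the exact regularity.

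## 1. Introduction

### 1.1 The heat and Schrödinger problems

We study the boundary behaviour of solutions of the nonlocal Dirichlet problems
$$r^+Pu+\partial_tu=f\ \text{ on }\Omega\times I,\qquad u=0\ \text{ for }x\notin\overline\Omega,\tag{1.1}$$
$$r^+Pu+Vu=f\ \text{ on }\Omega,\qquad \operatorname{supp}u\subset\overline\Omega.\tag{1.2}$$
Here $\Omega\subset\mathbb R^n$ is bounded and smooth, $I=\,]0,t^*[\,$, $r^+$ is restriction to $\Omega$, and $P$ is $(-\Delta)^a$ or a similar operator of order $2a$. Let $d$ be a smooth positive function on $\Omega$ that equals $\operatorname{dist}(x,\partial\Omega)$ near the boundary, and let $\nu$ be the interior normal. For noninteger $s>0$ put
$$D_s=\{u\in\dot H^a(\overline\Omega)\mid r^+Pu\in C^s(\overline\Omega)\},\qquad \gamma_j^au=\Gamma(a+1+j)\,\partial_\nu^j(u/d^a)|_{\partial\Omega}.$$

When $V=0$, the solutions of (1.2) behave like $d^a$ [21], and by [10],
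$$r^+Pu\in C^\infty(\overline\Omega)\iff u\in\mathcal E_a\equiv d^aC^\infty(\overline\Omega).\tag{1.3}$$
Grubb [11, Theorems 1.3 and 1.4] showed for $0<a<1$ that the terms $Vu$ and $\partial_tu$ destroy this regularity. For smooth $V$ and $f$, a solution of (1.2) lies in $D_a$. If it lies in $D_s$ with $s>a$, then
$$\gamma_j^au=0\quad\text{for all integers }0\le j<s-a\tag{1.4}$$
on the part of $\partial\Omega$ where $V\ne0$. Likewise, (1.4) is necessary for a solution of (1.1) with smooth $f$ and $u(x,0)=0$ to lie in $W^{1,1}(I;D_s)$.

This leaves three questions. Is (1.4) sufficient? Must it fail for some $s$? What takes the place of (1.3)? For $C^\infty$ data the second answer is negative, since every function in $C_0^\infty(\Omega)$ solves (1.2) with a smooth $f$. We answer all three questions for analytic data.

### 1.2 On the operators and the data

**Hypothesis 1.1.** The number $a>0$ is not an integer. $P$ is a classical pseudodifferential operator of order $2a$ with symbol $p\sim\sum p_j$. It is strongly elliptic, $\operatorname{Re}p_0\ge c|\xi|^{2a}$, and even, $p_j(x,-\xi)=(-1)^jp_j(x,\xi)$. It is analytic on a neighborhood of $\overline\Omega$ (see Section 2.2). The boundary is analytic near a point $x_0\in\partial\Omega$.

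This is assumed throughout. The operator may be $x$-dependent and nonsymmetric. A function on $\Omega$ is called analytic at $x_0$ if it agrees near $x_0$ with a convergent power series. We consider two situations.

**(S)** $u\in\dot H^a(\overline\Omega)$ solves (1.2), where $V\in L_\infty(\Omega)$ and $f\in L_2(\Omega)$ are analytic at $x_0$. We put $L=V$ and $\sigma=2a$.

**(H)** $a\ge\frac12$, and $u\in L_2(I;\dot H^a(\overline\Omega))$ solves (1.1) with $f\in L_2(\Omega\times I)$. For a given $t_0\in I$, $f$ is analytic at $(x_0,t_0)$, and $t\mapsto f(\cdot,t)\in L_2(\Omega)$ is analytic at $t_0$. We put $L=\partial_t$ and $\sigma=2a-1$.

The *base point* is $x_0$, respectively $(x_0,t_0)$.

### 1.3 Overview of the results

For $m\ge1$ let $\nu_m$ be an odd integer nearest to $2am$. If $2am\ne\nu_m$, put
$$b_m^0(d)=\frac{d^{2am}}{2m\cos\pi am},\qquad b_m(d)=\frac{d^{2am}-d^{\nu_m}}{2m\cos\pi am}.$$
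If $2am=\nu_m$, put $b_m^0(d)=b_m(d)=-\frac{\sin\pi am}{\pi m}\,d^{2am}\log d$. Define $e_j$ by
$$\sum_{j\ge0}e_j(d)\zeta^j=\exp\sum_{m\ge1}b_m(d)\zeta^m.$$
These functions depend only on $a$. We shall see that $|e_j(d)|\le d^{aj/2}$ for small $d$. The first theorem gives the replacement for (1.3).

**Theorem 1.2.** *Assume (S) or (H). There are functions $h_j$, holomorphic on a common complex neighborhood of the base point, such that near that point*
$$u=d^a\sum_{j\ge0}e_j(d)\,h_j,\qquad |h_j|\le C^{j+1}(j!)^{-\sigma}.\tag{1.5}$$
*Moreover, the following holds near the base point, with convergent power series $F$, $F_j$ (which also depend on $t$ in case (H)).*

*$1^\circ$ If $a=\ell/q$ in lowest terms and $q$ is odd, then $u=\sum_{j=0}^{(q-1)/2}d^{(2j+1)a}F_j(x)$.*

*$2^\circ$ If $a=\ell/q$ in lowest terms and $q$ is even, then $u=d^aF(x,d^{2a},d^\ell\log d)$. The last variable cannot be omitted unless $L^{q/2}u=0$ near the base point.*

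*$3^\circ$ If $a$ is irrational and, for some $c>0$,*
$$|\cos\pi am|\ge c^m(m!)^{-\sigma}\quad\text{for all }m\ge1,\tag{1.6}$$
*then*
$$u=d^aF(x,d^{2a}).\tag{1.7}$$

For example, $u=d^{1/2}F(x,d\log d)$ when $a=\frac12$, and $u=d^{1/3}F_0+dF_1$ when $a=\frac13$. The irrational numbers violating (1.6) are Liouville numbers, so they form a null set. They include the dense $G_\delta$ set of irrationals with $|\cos\pi am|<e^{-m^2}$ for infinitely many $m$.

Section 4 gives the consequences for the Schrödinger problem.

**Theorem 1.3.** *$1^\circ$ Assume (S), and let the germ of $Vu$ at $x_0$ be nonzero. Then there is a smallest integer $\kappa\ge0$ for which $\gamma^a_\kappa(Vu)$ has nonzero germ at $x_0$. Near $x_0$, the function $r^+Pu$ is $C^s$ up to the boundary if and only if $s\le a+\kappa$. The function $u/d^a$ is $C^s$ there for $s<2a+\kappa$, and for no $s>2a+\kappa$.*

*$2^\circ$ Under the same assumptions, with $a$ irrational, (1.7) holds if and only if (1.6) holds with $\sigma=2a$.*

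*$3^\circ$ Let $\Omega$ be connected with analytic boundary, and let $V\not\equiv0$ and $f$ be analytic on $\overline\Omega$. For every nonzero solution $u\in\dot H^a(\overline\Omega)$ of (1.2) there is an integer $\kappa\ge0$ such that $u\in D_s$ if and only if $s\le a+\kappa$. There is no boundary point near which $u/d^a$ is $C^\infty$.*

If $V(x_0)\ne0$, the number $\kappa$ in $1^\circ$ is the index of the first nonvanishing trace of $u$ itself. Thus (1.4) is necessary and sufficient. Note also that in $2^\circ$ an exceptional $a$ makes the expansion of every such solution diverge.

Section 5 treats the heat problem. Let $\mathcal A$ be the space of bounded holomorphic functions on some fixed complex neighborhood of $\overline\Omega$.

**Theorem 1.4.** *$1^\circ$ Assume (H), and let the germ of $\partial_tu$ at $(x_0,t_0)$ be nonzero. Then Theorem 1.3 $1^\circ$ holds near $(x_0,t_0)$ for the regularity in $x$, with $\partial_tu$ in place of $Vu$.*

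*$2^\circ$ Let $a>\frac12$ be irrational. Then (1.7) holds for all solutions satisfying (H) if and only if (1.6) holds with $\sigma=2a-1$.*

*$3^\circ$ Let $a<\frac12$ and let $P$ be symmetric. For each $t_0\in I$ there is a solution of (1.1) with $f=0$ such that $u(\cdot,t_0)$ is analytic at no point of $\Omega$. Hence no expansion $u=d^a\sum e_jh_j$ with holomorphic $|h_j|\le C^{j+1}$ exists.*

*$4^\circ$ Let $\Omega$ be connected, and let $u\in W^{1,1}(I;\mathcal E_a)$ solve (1.1) with $u(x,0)=0$. Then $u=0$ in each of the following cases:*

*(i) $a\ge\frac12$ and $f$ is analytic on $\overline\Omega\times I$;*

*(ii) $a<\frac12$, $f\in L_1(I;\mathcal A)$ and $|\arg p_0(x_0,\nu)|<\pi(\frac12-a)$.*

For smooth data, the conclusion of [11, Corollary 5.4] in the situation of $4^\circ$ is that all traces vanish. The angle condition in (ii) holds whenever the principal symbol is real, so $4^\circ$ covers $(-\Delta)^a$ for every noninteger $a$. We do not know whether this condition can be removed.

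### 1.4 Related work

Hölder estimates of low order for $u/d^a$ in the heat problem are due to Fernández-Real and Ros-Oton [8] and to Ros-Oton and Vivas [22]. Svinger and Weidner [23] recently obtained higher tangential regularity, and used it to reduce to an equation in the normal variable. For $P=(-\Delta)^a$, $0<a<1$ and $f=0$, De Luca, Felli and Vita [6] proved that nonzero solutions of (1.2) vanish to finite order at the boundary.

The closest convergence results concern an explicit function of one variable, the density of the supremum of a stable process. Its asymptotic series was found by Kuznetsov [17]. The series converges for almost every index (Hubalek and Kuznetsov [15]), fails to converge absolutely for some Liouville indices [18], and converges conditionally for all irrational ones (Hackmann and Kuznetsov [12]). The coefficients of the $b_m^0$ occur in the logarithm of the Wiener–Hopf factor [9, 17], and odd denominators correspond to the classes of Doney [7]. For a related small divisor phenomenon at plane corners, see Costabel, Dalla Riva, Dauge and Musolino [5].

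We borrow several ideas. Analyticity is proved by Angenent's parameter trick [1]. Analytic pseudodifferential operators are made to act as Volterra operators, as in Bony and Schapira [2], and are estimated in Nagumo's weighted norms. Continuation around a singular point through a Volterra equation goes back to Lewy [19]. The $b_m$ are compensators in the sense of Écalle and Roussarie. The logarithm in Lemma 4.1 is a device of Hardy and Littlewood [13].

## 2. Preliminaries

### 2.1 Sobolev spaces

$\dot H^a(\overline\Omega)$ consists of the elements of $H^a(\mathbb R^n)$ supported in $\overline\Omega$. Hardy's inequality, interpolated between integer orders, gives
$$\|x_n^{-a}w\|_{L_2}\le C\|w\|_{H^a},\qquad w\in\dot H^a(\overline{\mathbb R}{}^n_+).\tag{2.1}$$
By Gårding's inequality, the form $(Pu,v)$ on $\dot H^a(\overline\Omega)$ defines an m-sectorial operator $P_D$ in $L_2(\Omega)$, and $e^{-tP_D}$ is a holomorphic semigroup [16].

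We use Lions' theorem [20, Ch. 3]. If $\mathcal H\subset L_2\subset\mathcal H^*$ is a Hilbert triple and $A:\mathcal H\to\mathcal H^*$ is bounded and coercive, then
$$w\mapsto(\partial_tw+Aw,\,w(0)):\quad L_2(I;\mathcal H)\cap H^1(I;\mathcal H^*)\to L_2(I;\mathcal H^*)\times L_2\tag{2.2}$$
is an isomorphism.

Given a compact subset of an open set, there are cutoffs $0\le\chi_N\le1$, equal to 1 on the former and supported in the latter, such that [14, Theorem 1.4.2]
$$|\partial^\alpha\chi_N|\le(CN)^{|\alpha|}\quad\text{for }|\alpha|\le N.\tag{2.3}$$

### 2.2 Analytic pseudodifferential operators

$P$ is *analytic* on an open set if its kernel is analytic off the diagonal there, and each point has a neighborhood $U$ in which
$$Pv(x)=(2\pi)^{-n}\iint e^{i(x-\tilde x)\cdot\xi}p(\tilde x,\xi)v(\tilde x)\,d\tilde x\,d\xi+\int k(x,\tilde x)v(\tilde x)\,d\tilde x\tag{2.4}$$
for $v$ supported in $U$, with $k$ analytic. We write $\operatorname{Op}(p)v$ for the first term. The symbol $p$ and its homogeneous terms $p_j$ are holomorphic for $x$ in a complex neighborhood of $U$ and $|\operatorname{Im}\xi|<\varepsilon|\operatorname{Re}\xi|$, and there
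$$\Big|p-\sum_{j<N}p_j\Big|+|p_N|\le C^{N+1}N!\,|\xi|^{2a-N},\qquad N\ge0.\tag{2.5}$$

This is the class of Boutet de Monvel and Krée. Given the $p_j$, one can take $p=|\xi|\int_0^\delta e^{-\tau|\xi|}\sum_jp_j\,(\tau|\xi|)^j/j!\,d\tau$, with $\delta$ small and $|\xi|$ continued holomorphically. The class contains $(-\Delta)^a$, and it is invariant under transposition and analytic changes of coordinates; see [3, 4] and [24, Ch. V]. The usual symbol formulas show that evenness and strong ellipticity are preserved.

From now on we use analytic coordinates $x=(x',x_n)$ in which $x_0=0$ and $x_n=d$ on $\Omega$. The maximum norm is used for $x'$. Define
$$s_m(x,\xi')=\sum_{|\alpha|\le m}s_{m\alpha}(x)\xi'^\alpha=i^m\sum_{j+|\alpha|=m}\frac{\partial_{\xi'}^\alpha p_j(x,0,1)}{\alpha!}\,\xi'^\alpha,\qquad A_mv=\sum_{|\alpha|\le m}D_{x'}^\alpha(s_{m\alpha}v).$$
Then $A_0=s_0=p_0(x,0,1)\neq0$, and $|s_{m\alpha}|\le C^{m+1}(m-|\alpha|)!$. Cauchy's estimates give
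$$|A_mv(x',x_n)|\le C^{m+1}m!\,\delta^{-m}\sup_{|\tilde x'-x'|\le\delta}|v(\tilde x',x_n)|\tag{2.6}$$
for small $\delta$, when $v$ is holomorphic in $x'$. The same holds with $L_1$ or weighted $L_2$ norms in the other variables.

**Lemma 2.1.** *Let $r_N=(i\xi_n)^Np-|\xi_n|^{2a}\sum_{m<N}(i\xi_n)^{N-m}s_m$. For complex $x$ near $0$ and real $\xi$,*
$$|r_N(x,\xi)|\le C^{N+1}(N+|\xi'|)^N|\xi|^{2a}.$$

*Proof.* Fix a small $\varepsilon_1>0$. For $|\xi'|\ge\varepsilon_1|\xi_n|$, each term of $r_N$ satisfies the estimate. For $|\xi'|\le\varepsilon_1|\xi_n|$, homogeneity and evenness give, for both signs of $\xi_n$,
$$p_j(x,\xi)=|\xi_n|^{2a}\xi_n^{-j}p_j(x,\xi'/\xi_n,1).$$
Expand in $\xi'/\xi_n$, keeping the terms of degree less than $N-j$. The error is at most $C^{N+1}j!\,|\xi'|^{N-j}|\xi_n|^{2a-N}$. Sum over $j<N$ and use (2.5). ∎

### 2.3 Volterra operators on sectors

Write $y=x'$ in case (S) and $y=(x',t-t_0)$ in case (H). We complexify $x_n$ to a variable $z$ on the Riemann surface of the logarithm. For a compact interval $\Theta$, let $\mathcal X_\beta(\Theta)$ be the space of germs of functions that are holomorphic and $O(|z|^\beta)$ on
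$$|y|<\rho,\qquad0<|z|<\rho,\qquad\operatorname{dist}(\arg z,\Theta)<\rho\tag{2.7}$$
for some $\rho>0$. Put $\mathcal X_\beta=\mathcal X_\beta(\{0\})$ and $\widetilde{\mathcal X}_\beta=\mathcal X_\beta([0,2\pi])$. Set
$$Mv(y,z)=v(y,e^{2\pi i}z),\qquad\omega=e^{i\pi a}.$$

For $\beta>-1$ and $\mu>0$, the Riemann–Liouville integral of $v\in\mathcal X_\beta(\Theta)$ is
$$J^\mu v(y,z)=\frac{z^\mu}{\Gamma(\mu)}\int_0^1(1-s)^{\mu-1}v(y,sz)\,ds.$$
It is extended to all real $\mu$ by $J^\mu=\partial_zJ^{\mu+1}$. It maps $\mathcal X_\beta(\Theta)$ into $\mathcal X_{\beta+\mu}(\Theta)$, and $MJ^\mu=e^{2\pi i\mu}J^\mu M$. If also $\beta+\mu>-1$, then $J^\mu$ agrees on the real axis with convolution by the distribution $x_+^{\mu-1}/\Gamma(\mu)$, no terms supported at $0$ arise, and $J^{\mu'}J^\mu=J^{\mu'+\mu}$.

Our basic operators are
$$E=\sum_{m\ge0}J^mA_m,\qquad T=-E^{-1}J^{2a}L.$$

**Lemma 2.2.** *Let $\beta>-1$. Then $E$ is a bijection of $\mathcal X_\beta(\Theta)$, and $E-s_0$ and $E^{-1}-s_0^{-1}$ map this space into $\mathcal X_{\beta+1}(\Theta)$. One has $ME=EM$ and $MT=\omega^4TM$. For each $v\in\mathcal X_\beta(\Theta)$ there are a constant $K$ and a set (2.7) on which*
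$$|T^jv|\le K^{j+1}(j!)^{-\sigma}|z|^{\beta+2aj}\quad\text{for all }j\ge0.\tag{2.8}$$

*Proof.* Regard $t$ as a parameter. For small $\rho$ and large $\Lambda$ let $\delta=\rho-|x'|-\Lambda|z|$. For $\gamma\ge\beta$ let $\|v\|_\gamma=\sup\delta|z|^{-\gamma}|v|$, taken over the part of (2.7) where $\delta>0$. With $r=|z|$ and $m\ge1$, (2.6) gives
$$|J^mA_mv|\le C^{m+1}m\|v\|_\gamma\int_0^r\frac{(r-s)^{m-1}s^\gamma\,ds}{(\delta+\Lambda(r-s))^{m+1}}\le\frac{C^{m+1}m}{\Lambda^{m-1}}\|v\|_\gamma\int_0^r\frac{s^\gamma\,ds}{(\delta+\Lambda(r-s))^2}.$$
Splitting at $r/2$, we bound the last integral by $C_\beta r^\gamma/(\Lambda\delta)$. Hence $E-s_0$ has norm $O(1/\Lambda)$, uniformly in $\gamma\ge\beta$. For large $\Lambda$ the Neumann series inverts $E$, with a bound independent of $\gamma$.

Where $\delta\ge\rho/2$, the integral is $O(r^{\gamma+1})$. This proves the claim on $E-s_0$, and hence that on $E^{-1}-s_0^{-1}=-s_0^{-1}(E-s_0)E^{-1}$. The commutation rules follow from the one for $J^\mu$.

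Since $\delta$ decreases along rays,
$$\|J^{2a}v\|_{\gamma+2a}\le\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+2a+1)}\|v\|_\gamma.$$
Under iteration these factors telescope to $\Gamma(\beta+1)/\Gamma(\beta+2aj+1)\le C^{j+1}(j!)^{-2a}$. This proves (2.8) in case (S). In case (H) we have $T^j=(-E^{-1}J^{2a})^j\partial_t^j$, and Cauchy's estimate in $t$ adds a factor $C^jj!$. ∎

## 3. Analysis of the solutions at the boundary

### 3.1 Holomorphic extension to a thin sector

**Proposition 3.1.** *Under (S) or (H), $u\in\mathcal X_{a-1/2}$.*

*Proof.* Let $B$ be a ball centered at $0$, let $B^+=B\cap\{x_n>0\}$, and let $\mathcal H=\dot H^a(\overline{B^+})$. If $B$ is small, Gårding's inequality shows that $P$, and $P+V$ in case (S), are coercive on $\mathcal H$. Take $\phi\in C_0^\infty(B)$ equal to 1 near $0$. Put $v=\phi u$, and $g=(P+L)v$ on $B^+$.

*Case (S).* Near $0$, $g=f-P((1-\phi)u)$ is analytic. Take a real $\chi\in C_0^\infty(B)$, equal to 1 near $0$ and supported where $g$ and $V$ are analytic. Set
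$$\Psi_\zeta(x)=x+\chi(x)(\zeta',\zeta_nx_n).$$
For small real $\zeta$ this is a diffeomorphism preserving $B^+$. Define $P_\zeta$ by $P_\zeta(w\circ\Psi_\zeta)=(Pw)\circ\Psi_\zeta$. Write $\Psi_\zeta(x)-\Psi_\zeta(\tilde x)=Q\,(x-\tilde x)$, where $Q=\int_0^1D\Psi_\zeta(\tilde x+s(x-\tilde x))\,ds$. A change of variables in (2.4) shows that $P_\zeta$ has the amplitude
$$p\big(\Psi_\zeta(\tilde x),{}^tQ^{-1}\xi\big)\det D\Psi_\zeta(\tilde x)/\det Q,$$
plus the kernel $k(\Psi_\zeta(x),\Psi_\zeta(\tilde x))\det D\Psi_\zeta(\tilde x)$.

Both expressions are holomorphic for small complex $\zeta$. By Cauchy's estimates, the amplitude satisfies uniform $S^{2a}_{1,0}$ bounds for $|\xi|\ge1$, and its derivatives in $x,\tilde x$ are bounded for $|\xi|\le2$. Thus $P_\zeta:\mathcal H\to\mathcal H^*$ is holomorphic in $\zeta$. So are $V\circ\Psi_\zeta\in L_\infty$ and $g\circ\Psi_\zeta\in\mathcal H^*$. Therefore
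$$v\circ\Psi_\zeta=(P_\zeta+V\circ\Psi_\zeta)^{-1}(g\circ\Psi_\zeta)$$
extends holomorphically to small complex $\zeta$, with values in $\mathcal H$.

Near $x=0$, its derivatives at $\zeta=0$ are the functions $x_n^k\partial_n^k\partial_{x'}^\alpha u$. Cauchy's estimates and (2.1) give
$$\|x_n^{k-a}\partial_n^k\partial_y^\alpha u\|_{L_2}\le C^{1+k+|\alpha|}k!\,\alpha!\tag{3.1}$$
on a half-neighborhood of $0$. Apply Sobolev's inequality on $r/2<x_n<2r$, after rescaling $x_n$ by $r$. This yields $|x_n^k\partial_n^k\partial_y^\alpha u|\le C^{1+k+|\alpha|}k!\,\alpha!\,x_n^{a-1/2}$, and Taylor's formula gives the extension.

*Case (H).* For $t_1<t_0$ close to $t_0$,
$$u(t)=e^{-(t-t_1)P_D}u(t_1)+(t-t_1)\int_0^1e^{-(1-s)(t-t_1)P_D}f(t_1+s(t-t_1))\,ds.$$
So $u$ is analytic at $t_0$ with values in $L_2$. Writing $u=(P_D+\lambda)^{-1}(f-\partial_tu+\lambda u)$ with $\lambda$ large, we get analyticity with values in $\dot H^a$. After a translation of time we may therefore assume that $g$ is analytic for $t\in[0,2t_0]$ with values in $\mathcal H^*$, and jointly analytic for $x$ near $\operatorname{supp}\chi$.

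For small real $(\zeta,\tau)$, the function $w(x,t)=v(\Psi_{t\zeta}(x),(1+\tau)t)$ satisfies $w(0)=v(0)$ and
$$\partial_tw-Yw+(1+\tau)P_{t\zeta}w=(1+\tau)\,g(\Psi_{t\zeta}(x),(1+\tau)t),\qquad Y=\big((D\Psi_{t\zeta})^{-1}\partial_t\Psi_{t\zeta}\big)\cdot\nabla.$$
Since $a\ge\frac12$, $Y$ is bounded from $\mathcal H$ to $\mathcal H^*$. It is holomorphic in $\zeta$ and vanishes at $\zeta=0$. The problem is thus a holomorphic perturbation of (2.2), and $w$ extends holomorphically in $(\zeta,\tau)$ with values in $L_2(]0,2t_0[;\mathcal H)$. Near $x=0$ its derivatives at $(\zeta,\tau)=0$ are $t^{k+|\alpha|+l}x_n^k\partial_n^k\partial_{x'}^\alpha\partial_t^lu$. This gives (3.1) near $(0,t_0)$, and we conclude as before. ∎

**Remark 3.2.** The proof has two variants. At an interior point where the data are analytic, the choice $\Psi_\zeta=x+\chi\zeta$ shows that $u$ is analytic.

If $u$ solves (1.1) with $u(x,0)=0$ and $f\in L_2(I;\mathcal A)$, one can take $w=v(\Psi_\zeta(x),t)$, and $Y$ does not appear. For every $a>0$ this gives interior analyticity in $x$, and (3.1) for $x$-derivatives, with $L_2$ norms over all of $I$.

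### 3.2 Reduction to the normal variable

Let $|D_n|^{2a}$ be the Fourier multiplier $|\xi_n|^{2a}$, acting in $x_n$ alone.

**Proposition 3.3.** *Let $u\in L_2(\Omega)$ agree near $0$ with an element of $\mathcal X_\beta$, $\beta>-1$. For small $\eta>0$,*
$$Pu-|D_n|^{2a}(1_{[0,\eta]}Eu)$$
*extends holomorphically to a full neighborhood of $0$. The admissible $\eta$, the neighborhood and the bound are uniform over families of $u$ with a common set (2.7) and common bounds.*

*Proof.* Let $u$ be holomorphic for $|x'|<4\rho$, $0<x_n<4\rho$, and put $w_m=1_{[0,\eta]}A_mu$ with $\eta\le\rho$. By (2.6), $\|w_m(x',\cdot)\|_{L_1}\le C_1^{m+1}m!$ for complex $|x'|\le3\rho$. Fix $\eta\le1/(4C_1)$ and let $v=1_{[0,\eta]}Eu$. Then
$$\partial_n^Nv=\sum_{m<N}\partial_n^{N-m}w_m+1_{[0,\eta]}\sum_{m\ge N}J^{m-N}w_m-\sum_{l<N}\Big(\sum_{m>l}J^{m-l}w_m\big|_{x_n=\eta}\Big)\delta_\eta^{(N-1-l)}.\tag{3.2}$$
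The second term has $L_1$ norm at most
$$\sum_{m\ge N}C_1^{m+1}\eta^{m-N}\frac{m!}{(m-N)!}\le C^{N+1}N!.$$
In the same way, the inner sum in the third term is at most $C^{l+1}l!$. For $|x_n|\le\eta/2$ we have $\big||D_n|^{2a}\delta_\eta^{(j)}\big|\le C^{j+1}j!$, because the kernel of $|D_n|^{2a}$ is a multiple of $|x_n|^{-1-2a}$ away from $0$.

Let $O=\{|x'|<\rho,\ |x_n|<\eta/2\}$ and $N'=N+|\alpha|$. Call a term *admissible* if its norm in $H^{-2a-n}(O)$ is at most $C^{N'+1}N'!$. The bounds above hold for complex $x'$. Hence $\partial_{x'}^\alpha|D_n|^{2a}$, applied to the last two terms of (3.2), gives admissible terms.

Put $u'=\chi_{N'}(x')1_{[0,\eta]}u$, where $\chi_{N'}$ satisfies (2.3), equals 1 for $|x'|\le2\rho$, and is supported in $|x'|<3\rho$. The kernel of $P$ is analytic off the diagonal, so $Pu-\operatorname{Op}(p)u'$ is analytic near $\overline O$, uniformly in $N'$. It follows that on $O$,
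$$\partial_{x'}^\alpha\partial_n^N\big(Pu-|D_n|^{2a}v\big)=\partial_{x'}^\alpha\operatorname{Op}(r_N)u'+\text{admissible terms}.$$

The first term on the right has Fourier transform $(i\xi')^\alpha\int e^{-ix\cdot\xi}r_N(x,\xi)u'(x)\,dx$. When $|\xi'|>N'$, integrate by parts $N'$ times in the tangential variable with the largest $|\xi_i|$. By (2.3) and Cauchy's estimates, this gains a factor $(CN'/|\xi'|)^{N'}$. Lemma 2.1 now bounds the Fourier transform by $C^{N'+1}N'!\,|\xi|^{2a}$ for all $\xi$, so this term is admissible too.

All derivatives of $Pu-|D_n|^{2a}v$ are therefore admissible, and Sobolev's inequality gives analyticity. ∎

In case (H) we apply this for each complex $t$ near $t_0$; the result depends holomorphically on $t$. In both cases we obtain
$$|D_n|^{2a}(1_{[0,\eta]}Eu)+Lu=g\quad\text{for small }x_n>0,\tag{3.3}$$
with $g$ holomorphic near $(y,z)=0$. By analytic continuation, (3.3) holds for small complex $y$.

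### 3.3 Continuation around the boundary

Let $k$ be the smallest integer greater than $a$, and put $\mu=2a-k$. Then $\mu>a-1$. Fix $\beta$ with
$$a-1<\beta<\min\{a-\tfrac12,\mu\}.$$
Then $u\in\mathcal X_\beta$ and $-1<\beta-\mu<0$.

**Proposition 3.4.** *Under (S) or (H), $u$ extends to an element of $\widetilde{\mathcal X}_\beta$, and*
$$(1-\omega^3T)Mu=\omega^2(1-\omega T)u.\tag{3.4}$$

*Proof.* Let $v=1_{[0,\eta]}Eu$, with $\eta$ so small that $Eu$ is holomorphic for $0<|z|<2\eta$, $|\arg z|<3\varepsilon$, for some $\varepsilon>0$. Let $w$ be obtained by applying to $v$ the locally integrable multiplier
$$|\xi_n|^{2a}(i\xi_n)^{-k}=\omega^{-\operatorname{sgn}\xi_n}(i\xi_n)^\mu=\big(\omega^{\pm1}\mp2i\sin\pi a\cdot1_{\pm\xi_n>0}\big)(i\xi_n)^\mu.$$
Taking inverse Fourier transforms, we find for both signs
$$w=\omega^{\pm1}J^{-\mu}v-W(x_n\pm i0),\qquad W(z)=\frac{\Gamma(\mu+1)\sin\pi a}{\pi}\int_0^\eta(s-z)^{-\mu-1}v(s)\,ds.\tag{3.5}$$

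The function $W$ is holomorphic for $0<\arg z<2\pi$. Replace the path by the segment from $0$ to $\eta e^{-2i\varepsilon}$, followed by the arc to $\eta$. This continues $W$ to $-\varepsilon<\arg z\le\pi$, $|z|<\eta/2$. The conjugate path continues it to $\pi\le\arg z<2\pi+\varepsilon$. On these paths $|s-z|\ge c(|s|+|z|)$, so
$$|W|\le C\int_0^\infty(s+|z|)^{-\mu-1}s^\beta\,ds=C'|z|^{\beta-\mu}.$$
Thus $W\in\widetilde{\mathcal X}_{\beta-\mu}$, and the two boundary values in (3.5) are $W$ and $MW$.

By (3.3), $\partial_n^kw=g-Lu$ for small $x_n>0$. Hence $w=g_1-J^kLu$, where $g_1$ is $J^kg$ plus a polynomial in $z$ with coefficients holomorphic in $y$. In particular $Mg_1=g_1$. Now (3.5) reads
$$W+g_1=\omega J^{-\mu}Eu+J^kLu,\qquad M(W+g_1)=\omega^{-1}J^{-\mu}Eu+J^kLu.$$
Put $Z=E^{-1}J^\mu(W+g_1)\in\widetilde{\mathcal X}_\beta$. Since $e^{2\pi i\mu}=\omega^4$, we get in $\mathcal X_\beta$
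$$Z=(\omega-T)u,\qquad MZ=\omega^4(\omega^{-1}-T)u.$$

As $\sigma\ge0$, (2.8) shows that $\sum_j\omega^{-j-1}T^jZ$ converges to an element of $\widetilde{\mathcal X}_\beta$. On the thin sector its partial sums equal $u-\omega^{-N}T^Nu$, which tends to $u$. This is the required extension. Finally $MZ=(\omega-\omega^4T)Mu$, and comparing the two formulas for $MZ$ gives (3.4). ∎

### 3.4 The convergent expansions

Put $U_j=z^{-a-2aj}T^ju$ and $\mathbf U=(U_j)_{j\ge0}$. With $K$ from (2.8), let $\mathcal B$ be the Banach space of sequences with norm $\sup_j(j!)^\sigma K^{-j}|h_j|$. Then $\mathbf U$ is holomorphic with values in $\mathcal B$, and $\|\mathbf U\|=O(|z|^{\beta-a})$. The shift $(\mathsf S\mathbf h)_j=h_{j+1}$ satisfies
$$\|\mathsf S^m\|\le K^m(m!)^{-\sigma}.\tag{3.6}$$

Applying $T^j$ to (3.4) gives $MU_j-\omega^3z^{2a}MU_{j+1}=U_j-\omega z^{2a}U_{j+1}$. That is,
$$M\mathbf U=R(z^{2a}\mathsf S)\mathbf U,\qquad R(\zeta)=\frac{1-\omega\zeta}{1-\omega^3\zeta}=\exp\sum_{m\ge1}\frac{\omega^{3m}-\omega^m}{m}\zeta^m.\tag{3.7}$$
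The operator $P$, the domain and the data have disappeared from this equation.

**Lemma 3.5.** *Let $\Phi(z)\in\mathcal L(\mathcal B)$ be holomorphic for small $z\neq0$ with $\arg z$ near $[0,2\pi]$. Assume that $\Phi\to1$ as $z\to0$ and that $M\Phi=R(z^{2a}\mathsf S)\Phi$. Then $\mathbf U=\Phi\mathbf h$, where $\mathbf h$ is holomorphic near $(y,z)=0$ with values in $\mathcal B$.*

*Proof.* The function $\mathbf h=\Phi^{-1}\mathbf U$ satisfies $M\mathbf h=\mathbf h$, so it is single valued in a punctured disc. It is $O(|z|^{\beta-a})$ with $\beta-a>-1$, so the singularity is removable. ∎

*Proof of Theorem 1.2.* A direct computation gives
$$Mb_m-b_m=Mb^0_m-b_m^0=m^{-1}(\omega^{3m}-\omega^m)z^{2am}.$$
Hence $\Phi=\exp\sum_mb_m(z)\mathsf S^m$ satisfies the equation in Lemma 3.5, provided that the series converges. The same is true if any of the $b_m$ are replaced by $b_m^0$.

We have $|\cos\pi am|\ge|2am-\nu_m|$ and $\nu_m\ge\max\{1,2am-1\}\ge am$. Therefore, for small $z$ with bounded argument,
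$$|b_m(z)|\le\frac{|\log z|}{2m}|z|^{am}\le\frac{|z|^{am/2}}m.\tag{3.8}$$
Comparison with the series for $-\log(1-|z|^{a/2}\zeta)$ gives $|e_j(z)|\le|z|^{aj/2}$. So Lemma 3.5 applies to $\Phi=\sum_je_j(z)\mathsf S^j$, and the component $j=0$ of $\mathbf U=\Phi\mathbf h$ is (1.5).

$1^\circ$. A power series $\Pi(\zeta)=\sum c_j\zeta^j$ with $c_0=1$ solves $\Pi(\omega^4\zeta)=R(\zeta)\Pi(\zeta)$ exactly when
$$c_j\sin2\pi aj=c_{j-1}\sin\pi a(2j-1),\qquad j\ge1.\tag{3.9}$$
For odd $q$, this determines $c_j$ for $j\le(q-1)/2$. The right side vanishes at $j=(q+1)/2$, so we may take all later $c_j$ equal to zero. Apply Lemma 3.5 with $\Phi=\Pi(z^{2a}\mathsf S)$.

$2^\circ$. Take $\Phi=\exp\sum b_m^0\mathsf S^m$. The nonzero values of $|\cos\pi am|$ are bounded below. The cosine vanishes exactly when $m=lq/2$ with $l$ odd, and then $b_m^0$ is a bounded multiple of $z^{\ell(l-1)}\cdot z^\ell\log z$. Thus $\Phi$ is a convergent power series in $z$, $z^{2a}$ and $z^\ell\log z$, which gives the representation.

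Suppose that $u=d^aF(x,d^{2a})$. Then $u\in\mathcal X_\beta(\Theta)$ for every $\Theta$, and $M^q\mathbf U=\mathbf U$. Iterating (3.7), with $K$ enlarged if necessary, we get $M^q\mathbf U=R_q(z^{2a}\mathsf S)\mathbf U$, where
$$R_q(\zeta)=\prod_{l=0}^{q-1}R(\omega^{4l}\zeta)=\exp\Big(q\sum_{(q/2)\mid m}\frac{\omega^{3m}-\omega^m}m\zeta^m\Big).$$
Since $\omega^{q/2}=\pm i$, the function $R_q-1$ has a zero of exact order $q/2$ at $0$. Hence $\mathsf S^{q/2}\mathbf U=0$, that is, $T^{q/2}u=0$. The operator $E^{-1}J^{2a}$ is injective and commutes with $\partial_t$, and multiplication by a nonzero germ $V$ is injective. It follows that $L^{q/2}u=0$.

$3^\circ$. By (1.6) and (3.6), $\sum_m\zeta^m\mathsf S^m/(2m\cos\pi am)$ converges for small $\zeta$. Apply Lemma 3.5 to its exponential, with $\zeta=z^{2a}$. ∎

### 3.5 The first singular term

**Proposition 3.6.** *Assume (S) or (H), and let the germ of $Lu$ be nonzero. Put $\varepsilon=\frac12\min\{a,1\}$. There are an integer $\kappa\ge0$ and a holomorphic germ $\varphi(y)\not\equiv0$ such that, on a set (2.7) with $\Theta=\{0\}$,*
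$$Lu=z^{a+\kappa}\big(\varphi+O(|z|^\varepsilon)\big),\tag{3.10}$$
$$z^{-a}u=h-\frac{\Gamma(a+\kappa+1)}{\Gamma(3a+\kappa+1)}\,\frac{\varphi}{s_0(x',0)}\,z^\kappa b_1^0(z)+O(|z|^{2a+\kappa+\varepsilon}),\tag{3.11}$$
*where $h$ is holomorphic near $(y,z)=0$.*

*Proof.* Form $\Phi$ from $b_1^0$, $b_2^0$ and the $b_m$ with $m\ge3$. By (3.8),
$$\Phi=1+b_1^0\mathsf S+\Phi_2\mathsf S,\qquad\|\Phi_2\|=O(|z|^{2a+\varepsilon}).$$
Write $\mathbf U=\Phi\mathbf h$. Since $Tu\ne0$ and $\Phi$ commutes with $\mathsf S$, the holomorphic function $\mathsf S\mathbf h$ is not identically zero. Let $\kappa$ be its order of vanishing in $z$, and let $(\varphi_1(y),\varphi_2(y),\dots)$ be its leading coefficient. From $\mathsf S\mathbf U=\Phi\,\mathsf S\mathbf h$ we get
$$T^ju=z^{a+2aj+\kappa}\big(\varphi_j+O(|z|^\varepsilon)\big),\qquad j\ge1.$$

If $\varphi_1\equiv0$, then $Tu\in\mathcal X_{3a+\kappa+\varepsilon}$, and Lemma 2.2 forces all $\varphi_j$ to vanish. This contradicts the choice of $\kappa$, so $\varphi_1\not\equiv0$.

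Now $Lu=-J^{-2a}ETu$ gives (3.10), with
$$\varphi=-\frac{\Gamma(3a+\kappa+1)}{\Gamma(a+\kappa+1)}\,s_0(x',0)\,\varphi_1.$$
The component $j=0$ of $\mathbf U=\Phi\mathbf h$ gives (3.11). ∎

## 4. Exact regularity for fractional Schrödinger Dirichlet problems

*Proof of Theorem 1.3 $1^\circ$ and $3^\circ$.* By Cauchy's estimates, the derivatives of order $j$ of an element of $\mathcal X_\gamma$ are $O(x_n^{\gamma-j})$ at real points. For noninteger $\gamma>0$, such a function is therefore $C^\gamma$ up to the boundary. So (3.10) shows that $r^+Pu=f-Vu$ is $C^{a+\kappa}$, and (3.11) shows that $u/d^a$ is $C^s$ for $s<2a+\kappa$. In particular the traces of index at most $\kappa$ exist. By (3.10), $\gamma_j^a(Vu)=0$ for $j<\kappa$, while $\gamma_\kappa^a(Vu)$ is a nonzero multiple of $\varphi$.

There are real points arbitrarily close to $0$ where $\varphi\ne0$. On the normal through such a point, the leading term of $Vu$ is the noninteger power $d^{a+\kappa}$. The leading term of $u/d^a-h$ is the noninteger power $d^{2a+\kappa}$, or $d^{2a+\kappa}\log d$ when $2a$ is an odd integer. Taylor's formula then excludes all larger Hölder exponents. This proves $1^\circ$.

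In $3^\circ$, $u$ is analytic in $\Omega$ by Remark 3.2. Hence $Vu$ has nonzero germ at every boundary point. Apply $1^\circ$ at each of them, and take the smallest $\kappa$ that occurs. ∎

Part $3^\circ$ applies in particular to all Dirichlet eigenfunctions with nonzero eigenvalue.

We turn to the necessity of (1.6). Let $\mathcal O$ be the space of germs of holomorphic functions of $(x',z)$ at $0$. Then $z^\gamma\mathcal O$ consists of the $v\in\widetilde{\mathcal X}_\gamma$ with $Mv=e^{2\pi i\gamma}v$. Write $V=z^l(V_l(x')+O(z))$ with $V_l\not\equiv0$. By Lemma 2.2, for $\gamma>-1$ the operator $T$ maps $z^\gamma\mathcal O$ into $z^{\gamma+l+2a}\mathcal O$, and it multiplies the leading coefficient by
$$-\frac{V_l(x')}{s_0(x',0)}\,\frac{\Gamma(\gamma+l+1)}{\Gamma(\gamma+l+2a+1)}.\tag{4.1}$$

**Lemma 4.1.** *Let $a$ be irrational, and put*
$$c_j=\prod_{m=1}^j\frac{\sin\pi a(2m-1)}{\sin2\pi am}.$$

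*$1^\circ$ Assume (S) and (1.7), with $F=\sum_jF_j(x)\zeta^j$. Then the functions $u_j=z^{a+2aj}F_j$ satisfy $u_j=c_jT^ju_0$.*

*$2^\circ$ If $\sigma\ge0$ and $|c_j|\le C^j(j!)^\sigma$ for all $j\ge1$, then (1.6) holds.*

*Proof.* $1^\circ$. We have $Mu_j=\omega^{2+4j}u_j$ and $\sum_{j>N}u_j\in\widetilde{\mathcal X}_{a+2a(N+1)}$. Insertion in (3.4) gives, for every $N$,
$$\sum_{j=1}^N\big[(\omega^{4j}-1)u_j-(\omega^{4j-1}-\omega)Tu_{j-1}\big]=O(|z|^{a+2a(N+1)}).$$
The $j$-th bracket lies in $z^{a+2aj}\mathcal O$. The numbers $2aj+m$ with integers $j,m\ge0$ are distinct, so every bracket vanishes. This is the asserted recursion.

$2^\circ$. The $c_j$ are the unique solution of (3.9). Hence, as formal series,
$$\log\sum_{j\ge0}c_j\zeta^j=\sum_{m\ge1}\frac{\zeta^m}{2m\cos\pi am}.$$
The coefficient of $\zeta^m$ on the left is bounded by the sum of $|c_{j_1}\cdots c_{j_r}|$ over the $2^{m-1}$ compositions $m=j_1+\dots+j_r$. Since $j_1!\cdots j_r!\le m!$, this sum is at most $(2C)^m(m!)^\sigma$. ∎

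*Proof of Theorem 1.3 $2^\circ$.* Sufficiency is part of Theorem 1.2. Assume (1.7). By Lemma 4.1 $1^\circ$, $u_0\ne0$, say $u_0=z^{a+m}(\varphi_0(x')+O(z))$ with $\varphi_0\not\equiv0$. Put $\gamma_r=a+m+r(l+2a)$. By (4.1), the coefficient of $z^{m+lj}\zeta^j$ in $F$ is
$$c_j\,\varphi_0(x')\Big(-\frac{V_l(x')}{s_0(x',0)}\Big)^j\prod_{r=1}^j\frac{\Gamma(\gamma_r+1-2a)}{\Gamma(\gamma_r+1)}.$$
This identity of germs holds on a polydisc independent of $j$. The product is at least $c^j(j!)^{-2a}$, and by Cauchy's estimates the coefficient is at most $C^{j+1}$. Evaluating at a point where $\varphi_0V_l\ne0$, we get $|c_j|\le C^j(j!)^{2a}$. Lemma 4.1 $2^\circ$ completes the proof. ∎

## 5. Exact regularity for fractional heat Dirichlet problems

Part $1^\circ$ of Theorem 1.4 follows from Proposition 3.6 exactly as Theorem 1.3 $1^\circ$ did. We prove the other parts.

### 5.1 Sharpness of the conditions on $a$

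*Proof of Theorem 1.4 $2^\circ$.* Only necessity remains. Choose $\lambda_0$ so that $P+\lambda_0$ is coercive on $\dot H^a(\overline\Omega)$. Let $G_\lambda=(P_D+\lambda)^{-1}$ and $G=G_{\lambda_0}$. We use two facts from [11, Theorem 4.1 and its proof]: $G$ is bounded from $C^0(\overline\Omega)$ to $d^aC^0(\overline\Omega)$, and some power $G^N$ is bounded from $L_2(\Omega)$ to $C^0(\overline\Omega)$.

The functional $g\mapsto(Gg/d^a)(x_0)$ equals 1 at $g=(r^+P+\lambda_0)d^a$, which is continuous by (1.3). It is therefore nonzero at some polynomial $g$. Fix this polynomial and put $\psi(\lambda)=(G_\lambda g/d^a)(x_0)$. The identity
$$G_\lambda=\sum_{j=0}^N(\lambda_0-\lambda)^jG^{j+1}+(\lambda_0-\lambda)^{N+1}G^{N+1}G_\lambda$$
shows that $\psi$ is holomorphic and polynomially bounded for $\operatorname{Re}\lambda\ge\lambda_0$. Since $\psi\not\equiv0$, its logarithmic integral converges:
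$$\int_{\mathbb R}\frac{\log^-|\psi(\lambda_0+i\tau)|}{1+\tau^2}\,d\tau<\infty.$$
Hence there are points $\lambda_j=\lambda_0+i\tau_j$, $j\ge1$, with $\tau_j\in[j,2j]$ and $|\psi(\lambda_j)|\ge e^{-Cj}$.

For $\epsilon=(\epsilon_j)\in\ell_1$, the function
$$u_\epsilon=\sum_j\epsilon_je^{-j}e^{\lambda_j(t-t_0)}G_{\lambda_j}g$$
solves (1.1) with $f=g(x)\sum_j\epsilon_je^{-j}e^{\lambda_j(t-t_0)}$. This $f$ is holomorphic for $|\operatorname{Im}t|<\frac12$, so (H) holds.

Suppose that every $u_\epsilon$ satisfies (1.7). Let $X_m$ be the set of $\epsilon$ for which $u_\epsilon(\cdot,t_0)$ is represented by an $F$ that is holomorphic and bounded by $m$ on the polydisc of radius $1/m$. These sets are convex and symmetric, they are closed by Montel's theorem, and they cover $\ell_1$. By Baire's theorem, one of them contains a ball centered at $0$. Thus $G_{\lambda_j}g=d^aF^{(j)}(x,d^{2a})$, with $|F^{(j)}|\le Ce^j$ on a fixed polydisc.

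The function $G_{\lambda_j}g$ satisfies (S) with $V=\lambda_j$. By Lemma 4.1 $1^\circ$ and (4.1), the coefficient of $\zeta^j$ in $F^{(j)}(0,\zeta)$ is
$$c_j\Big(-\frac{\lambda_j}{s_0(0)}\Big)^j\frac{\Gamma(a+1)}{\Gamma(a+2aj+1)}\,\psi(\lambda_j).$$
Cauchy's estimate bounds it by $C^j$. Hence $|c_j|\le C^jj^{-j}(j!)^{2a}\le C^j(j!)^{2a-1}$, and Lemma 4.1 $2^\circ$ gives (1.6). ∎

*Proof of Theorem 1.4 $3^\circ$.* Here $P_D$ is selfadjoint. Suppose that for every $w\in L_2(\Omega)$, the function $e^{-t_0P_D}w$ is analytic somewhere in $\Omega$. Baire's theorem, applied as above with a countable family of balls, gives a ball $B\subset\Omega$ such that
$$\sup_B|\partial^\alpha e^{-t_0P_D}w|\le C^{|\alpha|+1}\alpha!\,\|w\|_{L_2}\quad\text{for all }\alpha\text{ and }w.$$

Take $w=\chi_Ne^{iANx_1}$, with $\chi_N$ as in (2.3), supported in $B$ and equal to 1 on a smaller ball. If the constant $A$ is large, $N$ integrations by parts give $(e^{-t_0P_D}w,w)\le Ce^{-N}$.

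On the other hand, $\|w\|_{L_2}$ is bounded above and below, and $\|w\|_{H^1}\le CN$. So $(Pw,w)\le CN^{2a}$. Jensen's inequality for the spectral measure gives $(e^{-t_0P_D}w,w)\ge c\,e^{-CN^{2a}}$. As $2a<1$, this is a contradiction for large $N$. ∎

### 5.2 Absence of solutions in $\mathcal E_a$

*Proof of Theorem 1.4 $4^\circ$(i).* The function $u(\cdot,t)/d^a$ is smooth for each $t$. By part $1^\circ$, $\partial_tu$ vanishes near $(x_0,t_0)$. By Remark 3.2, $u$ is analytic on $\Omega\times I$. Hence $\partial_tu\equiv0$, and $u=0$. ∎

For $a<\frac12$ the series are not available. We use an estimate of Carleman type instead.

**Lemma 5.1.** *Let $0<a<\frac12$ and $N\ge1$. For $w\in C_0^\infty(\mathbb R)$ supported in $[0,\infty[\,$, let $B_Nw$ be $|D|^{2a}w$ minus its Taylor polynomial of degree $N-1$ at $0$. Then $\int_0^\infty B_Nw\,\overline w\,x^{-2N-2a}dx$ lies in the closed sector $|\arg\lambda|\le\pi a$.*

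*Proof.* Write $\widetilde w(\gamma)=\int_0^\infty x^{-\gamma-1}w\,dx$; this is an entire function. For $-1<\operatorname{Re}b<0$, Fourier transformation gives
$$|D|^{2a}x_+^b=\pi^{-1}\Gamma(b+1)\Gamma(2a-b)\sin\pi(a-b)\,x^{b-2a}\quad\text{for }x>0.$$
Pairing with $w$ and taking $b=-\gamma-1$, we get for $-1<\operatorname{Re}\gamma<0$
$$(|D|^{2a}w)^\sim(\gamma)=m(\gamma)\,\widetilde w(\gamma+2a),\qquad m(\gamma)=\frac{\Gamma(\gamma+2a+1)}{\Gamma(\gamma+1)}\cdot\frac{\sin\pi(\gamma+a)}{\sin\pi\gamma}.$$
The continuation of the left side to $N-1<\operatorname{Re}\gamma<N$ is $(B_Nw)^\sim$. By Parseval's formula, the integral in the lemma equals $\frac1{2\pi}\int m(\gamma)|\widetilde w(\gamma+2a)|^2d\tau$, where $\gamma=N-\frac12+i\tau$.

Let $\tau\ge0$. The second factor of $m$ equals $\cos\pi a-i\sin\pi a\tanh\pi\tau$, so its argument lies in $[-\pi a,0]$. For $x\ge1$,
$$\operatorname{Im}\frac{\Gamma'}{\Gamma}(x+i\tau)=\sum_{j\ge0}\frac{\tau}{(x+j)^2+\tau^2}\in[0,\tfrac\pi2],$$
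so the argument of the first factor lies in $[0,\pi a]$. Thus $|\arg m|\le\pi a$. The case $\tau\le0$ follows by conjugation. ∎

*Proof of Theorem 1.4 $4^\circ$(ii).* Extend $u$ and $f$ by zero to $t<0$, and convolve them in $t$ with a test function supported in $t>0$. It suffices to treat the resulting solutions. So we may assume that $u$ and $f$ are smooth on $\overline I$, with values in $\mathcal E_a$ and $\mathcal A$, and vanish near $t=0$.

By (1.3), $\partial_tu=f-r^+Pu$ lies in both $\mathcal E_a$ and $C^\infty(\overline\Omega)$. Hence $u$ and its time derivatives vanish to infinite order at $\partial\Omega$. By Remark 3.2, applied to all time derivatives, they belong to $\mathcal X_{a-1/2}$ as functions of $x$, uniformly in $t$. Apply the two-constants theorem on polydiscs centered at real points, of fixed radius in $x'$ and radius proportional to $x_n$ in $z$. It shows that these functions are $O(|z|^N)$ for every $N$, on a fixed set (2.7). By the proof of Lemma 2.2, the same holds for $Eu$ and its time derivatives.

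Let $w=\chi(x_n)Eu$, extended by zero to $x_n<0$, where $\chi$ is a smooth cutoff equal to 1 near $0$ and supported in $x_n<\eta$. In Proposition 3.3, replacing $1_{[0,\eta]}Eu$ by $w$ only changes the analytic remainder. So for some $\eta_1>0$,
$$|D_n|^{2a}w+\partial_tu=g\quad\text{for }0<x_n<\eta_1\text{ and complex }|x'|<\eta_1.$$
Here $\chi=1$ on $[0,\eta_1]$, and $g$ is holomorphic and bounded for $|x'|,|z|<2\eta_1$, uniformly in $t$. The functions $|D_n|^{2a}w$ and $g$ have the same Taylor series at $x_n=0$. Put $s_*=s_0(0)$ and $H=\partial_tw+s_*B_Nw$. Then
$$|H|\le C^N\ \text{ for }0<x_n<\eta,\qquad H=(E-s_*)\partial_tu+O(C^Nx_n^N)\ \text{ for }0<x_n<\eta_1.\tag{5.1}$$

For small $\rho$ let $\theta=\rho-|x'|$, where $x'$ is complex and $|x'|<\rho$. Let $\|F\|_{x'}$ be the $L_2$ norm of $(\theta/x_n)^{N+a}F(x',\cdot,\cdot)$ over $]0,\eta[\,\times I$. Let $\|F\|'_{x'}$ be the same norm taken over $x_n<\varepsilon\theta$. On the remaining set the weight is at most $\varepsilon^{-N-a}$. The number $\mathcal N=\sup_{x'}\|\partial_tu\|_{x'}$ is finite.

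By Lemma 5.1, $s_*B_N$ is a densely defined sectorial operator in $L_2(]0,\eta[,x^{-2N-2a}dx)$, with half-angle at most $\pi a+|\arg s_*|<\frac\pi2$. Its Friedrichs extension $B$ is m-sectorial with the same angle [16, Ch. VI]. Hence $\lambda(\lambda+B)^{-1}$ is bounded for $\operatorname{Re}\lambda>0$, uniformly in $N$. Since $w=0$ at $t=0$, Duhamel's formula and Plancherel's theorem, with $H$ extended by zero outside $I$, give
$$\|\partial_tw\|_{x'}\le C\|H\|_{x'},\quad\text{with }C\text{ independent of }N.\tag{5.2}$$

Next we estimate $E-s_*$. Hardy's inequality, applied $m$ times, gives
$$\|J^mF\|'_{x'}\le\frac{(\varepsilon\theta)^m}{N(N+1)\cdots(N+m-1)}\|F\|_{x'}\le\Big(\frac{C\varepsilon\theta}{N+m}\Big)^m\|F\|_{x'}.$$
Use (2.6) with radius $\delta=\theta m/(N+m)$. On that polydisc, $\theta^{N+a}$ decreases by a factor of at most $(1+m/N)^{N+a}\le e^{2m}$. Hence $\|A_m\partial_tu\|_{x'}\le C^{m+1}((N+m)/\theta)^m\mathcal N$. Summing over $m\ge1$, and using $|s_0-s_*|\le C\rho$ for $x_n<\varepsilon\theta$, we get
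$$\|(E-s_*)\partial_tu\|'_{x'}\le C(\varepsilon+\rho)\,\mathcal N,\tag{5.3}$$
with $C$ independent of $N$, $\varepsilon$ and $\rho$.

For $x_n<\varepsilon\theta$ we have $s_*\partial_tu=\partial_tw-(E-s_*)\partial_tu$. Combining (5.1)–(5.3) gives
$$\mathcal N\le C(\varepsilon+\rho)\,\mathcal N+C_\varepsilon^N.$$
Fix $\varepsilon$ and $\rho$ so small that $C(\varepsilon+\rho)\le\frac12$. Then $\mathcal N\le2C_\varepsilon^N$ for all $N$. Letting $N\to\infty$, we find that $\partial_tu=0$ for $x_n<\theta/C_\varepsilon$. So $u$ vanishes near $x_0$ for all $t\in I$. Since $u(\cdot,t)$ is analytic in the connected set $\Omega$ by Remark 3.2, $u=0$. ∎
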